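\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{A short proof of the soft-to-hard edge transition\\ under Gaussian perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys and Doeraene described the eigenvalues near $0$ of $S=M+\e H$, where $M$ is a random matrix with a hard edge, $H$ is a GUE matrix, and $\e\to0$ as the dimension grows. We give a short proof of their general transition result for polynomial ensembles, and of the full Bessel-to-Airy transition for the weights $x^\alpha e^{-nx^k}$. The main tool is a rank one identity which replaces the eigenvalues of $M$ by the zeros of its average characteristic polynomial. The Airy limit then follows, in the whole super-critical range, from one loop equation and dominated convergence on fixed rays. No Riemann--Hilbert asymptotics are used for this limit.
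\end{abstract}

\section{Introduction}

Let $H$ be an $n\times n$ matrix from the Gaussian Unitary Ensemble (GUE), with density proportional to $e^{-\frac n2\Tr H^2}$. Let $M$ be a Hermitian random matrix, independent of $H$, whose eigenvalues form a polynomial ensemble. This means that their joint density is proportional to
\[
\prod_{i<j}(x_j-x_i)\,\det\big[f_{i-1}(x_j)\big]_{i,j=1}^n
\]
for some functions $f_0,\dots,f_{n-1}$. The eigenvalues are then determinantal with kernel $K_n(x,y)=\sum_{j<n}p_j(x)q_j(y)$, where $p_j$ is a polynomial of degree $j$, the $q_j$ lie in the span of the $f_i$, and $\int p_iq_j=\delta_{ij}$.

Claeys, Kuijlaars and Wang \cite[Theorem 2.3]{CKW} proved that the eigenvalues of $S=M+\e H$ again form a polynomial ensemble, with kernel
\begin{equation}\label{eq:KS}
K_n^S(x,y)=\frac1{2\pi i\tau}\int_{i\R}\int_\R K_n(s,t)\,e^{\frac{(s-x)^2-(t-y)^2}{2\tau}}\,dt\,ds,\qquad \tau=\frac{\e^2}{n}.
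\end{equation}

\subsection*{Microscopic eigenvalue behaviour}

Suppose that the $f_i$ vanish outside $[0,\infty)$, so that $M$ has a hard edge at $0$. Claeys and Doeraene \cite{CD} found the size of $\e=\e_n$ at which the perturbation starts to act on this edge. Their result has a general form, stated next, and a complete form with three regimes for Laguerre-type ensembles, stated in Section \ref{sec:lue}. We prove both.

Given $\kappa_n>0$, put
\[
\widetilde K_n(u,v)=\frac1{\kappa_n}K_n\Big(\frac u{\kappa_n},\frac v{\kappa_n}\Big),\qquad \sigma_n=\frac{\kappa_n\e_n}{\sqrt n},
\]
and define $\widetilde K_n^S$ from $K_n^S$ in the same way. The letter $C$ denotes positive constants which do not depend on $n$ and may change from line to line.

\begin{theorem}\label{thm:general}
Assume that, for some $\beta\in[0,1)$ and some function $\K$,
\begin{enumerate}
\item $v^\beta\widetilde K_n(u,v)\to v^\beta\K(u,v)$ uniformly on bounded subsets of $\C\times(0,\infty)$;
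\item $|\widetilde K_n(u,v)|\le Cv^{-\beta}e^{C(|u|+v)}$ for $u\in i\R$, $v>0$ and large $n$.
\end{enumerate}
Then the following holds.
\begin{itemize}
\item[(i)] If $\sigma_n\to0$, then $\widetilde K_n^S(x,y)\to\K(x,y)$ for all $x,y>0$ such that $\K$ is continuous at $(x,y)$.
\item[(ii)] If $\sigma_n\to\sigma>0$, then, uniformly on compact subsets of $\C^2$,
\begin{equation}\label{eq:crit}
\widetilde K_n^S(x,y)\to\frac1{2\pi i\sigma^2}\int_{i\R}\int_0^\infty\K(u,v)\,e^{\frac{(u-x)^2-(v-y)^2}{2\sigma^2}}\,dv\,du.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For $\kappa_n=cn^\gamma$ this is \cite[Lemma 1.2]{CD}. Continuity in (i) is used tacitly there, and it is automatic for continuous kernels. It cannot be dropped, since changing the $f_i$ at the single point $y/\kappa_n$ changes $\K(x,y)$ but not $K_n^S$.
\end{remark}

\begin{remark}
The results of \cite{CD} on matrix products and Muttalib--Borodin ensembles are obtained there by checking conditions 1 and 2. We do not revisit those checks, nor the separate macroscopic statement \cite[Theorem 1.1]{CD}.
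\end{remark}

\section{Perturbed Laguerre/Wishart random matrices}\label{sec:lue}

Fix $\alpha>-1$ and an integer $k\ge1$. Let $M$ be positive definite with density proportional to $(\det M)^\alpha e^{-n\Tr M^k}$. Its eigenvalue density is proportional to
\begin{equation}\label{eq:ope}
\prod_{i<j}(x_j-x_i)^2\prod_jw(x_j),\qquad w(t)=t^\alpha e^{-nt^k},\quad t>0,
\end{equation}
and $K_n(s,t)=w(t)\sum_{j<n}p_j(s)p_j(t)$, where the $p_j$ are the orthonormal polynomials for $w$. We use three known facts.

First, the mean eigenvalue distribution of $M$ converges weakly to the equilibrium measure $d\mu=\frac1{2\pi}h(x)\sqrt{(b-x)/x}\,dx$ on $(0,b)$, whose Stieltjes transform is
\begin{equation}\label{eq:G}
G(z)=\int\frac{d\mu(t)}{z-t}=\frac12\Big(kz^{k-1}-h(z)\sqrt{1-b/z}\Big).
\end{equation}
Here $h(z)=k\sum_{j<k}\binom{2j}{j}(b/4)^jz^{k-1-j}$ and $k\binom{2k}k(b/4)^k=2$. See \cite[Chapter 5]{HP} for the convergence and \cite[Section 3]{Van} for the formulas. Note that $h$ has degree $k-1$ and no zero on $[0,\infty)$.

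Second, let $a_\e$ be the left endpoint of the limiting spectrum of $S$ for fixed $\e$, that is, of the free convolution of $\mu$ with the semicircle law of variance $\e^2$. By \cite{Biane},
\begin{equation}\label{eq:edge}
a_\e=u_\e+\e^2G(u_\e),\qquad\text{where $u_\e$ is the negative root of }1+\e^2G'(u)=0.
\end{equation}
This root exists and is unique, because $-G'$ increases from $0$ to $\infty$ on $(-\infty,0)$.

Third, the unperturbed ensemble has a Bessel limit. With $c=bh(0)^2$, \cite[Theorem 2.10(a)]{Van} states after rescaling that
\begin{multline}\label{eq:bessel}
L_n(u,v):=(cn^2)^{-1-\alpha}\sum_{j<n}p_j\Big(\frac u{cn^2}\Big)p_j\Big(\frac v{cn^2}\Big)\\
\longrightarrow\ L(u,v):=u^{-\frac\alpha2}v^{-\frac\alpha2}\,\frac{J_\alpha(\sqrt u)\sqrt vJ_\alpha'(\sqrt v)-J_\alpha(\sqrt v)\sqrt uJ_\alpha'(\sqrt u)}{2(u-v)},
\end{multline}
uniformly on compact subsets of $\C^2$. We write $\K_\alpha^{\rm Bessel}(u,v)=v^\alpha L(u,v)$. This third fact is not used in part (iii) below.

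\begin{theorem}\label{thm:lue}
Let $M$ be as above, $S=M+\e_nH$ and $\kappa_n=cn^2$.
\begin{itemize}
\item[(i)] {\bf (Sub-critical perturbation)} If $\e_nn^{3/2}\to0$, then $\widetilde K_n^S(x,y)\to\K^{\rm Bessel}_\alpha(x,y)$ for $x,y>0$.
\item[(ii)] {\bf (Critical perturbation)} If $c\e_nn^{3/2}\to\sigma>0$, then \eqref{eq:crit} holds with $\K=\K^{\rm Bessel}_\alpha$.
\item[(iii)] {\bf (Super-critical perturbation)} Let $\e=\e_n\to0$ with $\e n^{3/2}\to\infty$, and put
\[
c_\e=\frac1{\e^2}\Big(\frac2{|G''(u_\e)|}\Big)^{1/3},\qquad \varphi_n(x)=\frac{n^{1/3}(u_\e-a_\e)}{c_\e\e^2}\,x.
\]
Then, uniformly on compact subsets of $\C^2$,
\begin{equation}\label{eq:airy}
\frac{e^{\varphi_n(y)-\varphi_n(x)}}{c_\e n^{2/3}}K_n^S\Big(a_\e-\frac x{c_\e n^{2/3}},a_\e-\frac y{c_\e n^{2/3}}\Big)\to\K^{\Ai}(x,y),
\end{equation}
where $\K^{\Ai}(x,y)=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr$ is the Airy kernel.
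\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{CD}, with one normalization corrected. In the arXiv version of that paper, $c_\e$ contains $6/G''$ in place of $2/|G''|$. The proof there uses $6/|G''|$ and ends at an Airy integral with $t^3$ in place of $t^3/3$. That limit is \eqref{eq:airy} after a dilation by $3^{1/3}$.
\end{remark}

\begin{remark}
The proof in \cite{CD} uses Riemann--Hilbert asymptotics in four regions of the plane. For (iii) it also extends these towards the origin, builds $n$-dependent contours, and checks descent along them from the explicit form of $G$. Lemmas \ref{lem:rank} and \ref{lem:local} and two fixed pairs of rays replace all of this. Our proof of Theorem \ref{thm:general} is the Laplace argument of \cite{CD}, carried out on a single integration surface so that no separate tail estimates are needed. For $k=1$ and $\alpha\geq 0$, Claeys and Zhang \cite{CZ} recently derived the critical limit from an explicit double integral, which relies on a derivative structure of the classical Laguerre weight.
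\end{remark}

\begin{remark}
Several ingredients are borrowed. Zeros and eigenvalues are compared through the truncated Jacobi matrix in \cite{Simon,Hardy}, and variances are bounded through the Jacobi matrix in \cite{BD}. The analysis of the loop equation follows the method of Johansson \cite{Jo98}; see \cite{BMP} for local laws obtained in this way. For a given matrix $M$, the double contour integral for $K_n^S$ goes back to \cite{BH}, and Airy limits are extracted from it in \cite{Jo07,Sh,CP,NV}. The averaged integral is in \cite{CKW}. The step that we have not found elsewhere is the bound in Lemma \ref{lem:rank}(b). It shows that, for any weight, the averaged integral differs from that of a deterministic matrix only by a harmless amplitude.
\end{remark}

\subsection*{Outline}

Section \ref{sec:general} proves Theorem \ref{thm:general}. Section \ref{sec:zeros} contains the two lemmas on the zeros of $p_n$. Theorem \ref{thm:lue} is deduced from them in Section \ref{sec:app}.

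\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

After rescaling, \eqref{eq:KS} reads
\[
\widetilde K_n^S(x,y)=\int_0^\infty\!\!\int_{i\R}\widetilde K_n(u,v)g_n(u,v)\,du\,dv,\qquad g_n(u,v)=\frac{e^{\frac{(u-x)^2-(v-y)^2}{2\sigma_n^2}}}{2\pi i\sigma_n^2}.
\]
Part (ii) follows by dominated convergence. The same argument applies along any convergent sequence $(x_n,y_n)$, so the limit is locally uniform.

For (i), fix $x,y>0$. The integrand is entire in $u$. Whenever $v\le y+2x$, replace the segment $[-2ix,2ix]$ of the $u$-contour by $[-2ix,x]\cup[x,2ix]$. Call the resulting set of pairs $\mathcal S$, and put $\rho^2=|u-x|^2+(v-y)^2$. On $\mathcal S$ we have
\begin{equation}\label{eq:gauss}
|g_n(u,v)|\le\frac1{2\pi\sigma_n^2}e^{-\rho^2/(4\sigma_n^2)}.
\end{equation}
Indeed, $\re(u-x)^2=-\frac35|u-x|^2$ on the two new segments. Elsewhere $u\in i\R$ and $\max(|u|,v-y)\ge2x$, so that
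\[
\re\big[(u-x)^2-(v-y)^2\big]+\tfrac12\rho^2=\tfrac12\big(3x^2-|u|^2-(v-y)^2\big)<0.
\]

The bound in condition 2 extends to the bounded new part of $\mathcal S$. For each large $n$, the function $v^\beta\widetilde K_n$ is bounded there, because a polynomial in $u$ is controlled by its values on a segment of $i\R$. Condition 1 makes this bound uniform in $n$.

Now $g_n$ is an approximate identity on $\mathcal S$. We have $\int_{\mathcal S}g_n\to1$, since this integral is the probability that a $\mathcal N(y,\sigma_n^2)$ variable is positive. By \eqref{eq:gauss}, $\int_{\mathcal S}|g_n|\le C$, and for every $r>0$ the region $\rho\ge r$ contributes $o(1)$ to $\int_{\mathcal S}(\widetilde K_n-\K(x,y))g_n$. Hence, for small $r$,
\[
\limsup_{n\to\infty}|\widetilde K_n^S(x,y)-\K(x,y)|\le C\sup_{\rho<r}|\K(u,v)-\K(x,y)|.
\]
Letting $r\to0$ proves (i).\qed

\section{Zeros of the average characteristic polynomial}\label{sec:zeros}

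In the ensemble \eqref{eq:ope}, the average characteristic polynomial is a multiple of $p_n$. Denote its zeros by $z_1,\dots,z_n>0$, and put
\[
W(z)=\sum_j\frac1{z-x_j},\qquad d(z)=\operatorname{dist}(z,[0,\infty)).
\]
The first lemma holds for every weight $w$ on $[0,\infty)$ with finite moments.

\begin{lemma}\label{lem:rank}
Let $s\ne\zeta$ lie in $\C\setminus[0,\infty)$.
\begin{itemize}
\item[(a)] We have
\[
\Big|\E W(\zeta)-\frac{p_n'(\zeta)}{p_n(\zeta)}\Big|\le\frac2{d(\zeta)},\qquad\big|\E[W(\zeta)^2]-(\E W(\zeta))^2\big|\le\frac1{d(\zeta)^2}.
\]
\item[(b)] We have
\[
\frac1{s-\zeta}+\int_0^\infty\frac{K_n(s,t)}{\zeta-t}\,dt=\frac{p_n(s)}{p_n(\zeta)}\Big(\frac1{s-\zeta}+R_n(s,\zeta)\Big),
\]
where
\[
|R_n(s,\zeta)|\le\frac2{d(\zeta)}\Big(1+\frac{|s-\zeta|}{d(s)}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2(w)$ onto the space $\mathcal P$ of polynomials of degree less than $n$, and let $F$ be multiplication by $1/(\zeta-t)$. The operator $Jq=P(tq)$ on $\mathcal P$ is multiplication by $t$ modulo $p_n$. It is self-adjoint with eigenvalues $z_1,\dots,z_n$, and for $q\in\mathcal P$ and $z\notin[0,\infty)$,
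\begin{equation}\label{eq:res}
\big((z-J)^{-1}q\big)(t)=\frac{q(t)-q(z)p_n(t)/p_n(z)}{z-t}.
\end{equation}
If $q(\zeta)=0$, this shows that $(\zeta-J)^{-1}q=Fq\in\mathcal P$. Therefore the operators
\[
D=PF-(\zeta-J)^{-1}\qquad\text{and}\qquad(I-P)F,
\]
restricted to $\mathcal P$, vanish on the hyperplane $q(\zeta)=0$ and have rank at most one. Moreover $\|F\|\le1/d(\zeta)$ and $\|D\|\le2/d(\zeta)$. Recall that the trace of a rank one operator is bounded by its norm.

By the standard formulas for the mean and variance of a linear statistic, the two differences in (a) equal $\Tr D$ and $\Tr PF(I-P)FP$. This proves (a).

For (b), let $f=D1$, so that $Dq=q(\zeta)f$ for all $q\in\mathcal P$. The integral in (b) is $(PF1)(s)$. By \eqref{eq:res} it equals
\[
\frac{1-p_n(s)/p_n(\zeta)}{\zeta-s}+f(s).
\]
Thus $R_n(s,\zeta)=f(s)p_n(\zeta)/p_n(s)$. Put $B=I+(\zeta-s)(s-J)^{-1}$. Using \eqref{eq:res} once more, we find
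\[
R_n(s,\zeta)=(Bf)(\zeta)=\Tr(BD).
\]
The bound follows from $\|B\|\le1+|s-\zeta|/d(s)$.
\end{proof}

We return to $w(t)=t^\alpha e^{-nt^k}$ and compare the zeros with $\mu$, down to the scale of the hard edge.

\begin{lemma}\label{lem:local}
There is $r_0>0$ such that, for large $n$,
\[
\Big|\frac{p_n'(z)}{p_n(z)}-nG(z)\Big|\le\frac C{|z|}\qquad\text{if }\re z<0\text{ and }n^{-2}\le|z|\le r_0.
\]
\end{lemma}

\begin{proof}
Put $m=\frac1n\E W$ and $\Delta=m-G$. Since $d(z)=|z|$ for $\re z<0$, Lemma \ref{lem:rank}(a) reduces the claim to $|\Delta(z)|\le C/(n|z|)$.

Multiply the density \eqref{eq:ope} by $x_j/(z-x_j)$, differentiate in $x_j$, integrate, and sum over $j$. The boundary terms vanish because $\alpha>-1$. We obtain the loop equation
\[
z\,\E[W(z)^2]+\alpha\,\E W(z)=nk\,\E\sum_j\frac{x_j^k}{z-x_j}.
\]
In terms of the polynomial $Q_n(z)=\frac kn\E\sum_j\frac{z^k-x_j^k}{z-x_j}$, and by Lemma \ref{lem:rank}(a), it says that
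\[
zm^2-kz^km+Q_n=e_n,\qquad |e_n(z)|\le\frac{|\alpha||m(z)|}n+\frac{|z|}{n^2d(z)^2}.
\]
By \eqref{eq:G}, $Q=kz^kG-zG^2$ is also a polynomial. Both $Q$ and $Q_n$ have leading term $kz^{k-1}$, so $\deg(Q-Q_n)<\deg h$. Subtraction gives
\begin{equation}\label{eq:diff}
z\Delta\cdot(m+G-kz^{k-1})=Q-Q_n+e_n.
\end{equation}

We first show that the coefficients of $Q-Q_n$ are $O(1/n)$. For $k=1$ they vanish. For $k\ge2$, choose disjoint closed discs centred at the zeros of $h$ and not meeting $[0,\infty)$. Let $\|\cdot\|$ be the maximum norm on their union. Then $\|e_n\|=O(1/n)$, and $\|\Delta\|\to0$ by weak convergence. By \eqref{eq:G}, equation \eqref{eq:diff} can be written as
\begin{equation}\label{eq:interp}
Q-Q_n=(z\Delta^2-e_n)-h\cdot z\sqrt{1-b/z}\,\Delta.
\end{equation}
So $Q-Q_n$ is the Hermite interpolant of $z\Delta^2-e_n$ at the zeros of $h$. By Cauchy's estimates, its coefficients are $O(\|\Delta\|^2+1/n)$. On the boundary circles the factor $h\cdot z\sqrt{1-b/z}$ does not vanish, so \eqref{eq:interp} and the maximum principle give $\|\Delta\|\le C(\|\Delta\|^2+1/n)$. As $\|\Delta\|\to0$, this forces $\|\Delta\|=O(1/n)$, and the bound on the coefficients follows.

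Now let $\re z<0$ and $n^{-2}\le|z|\le r_0$. Being Stieltjes transforms of measures on $[0,\infty)$, the numbers $m(z)$ and $G(z)$ lie in the same closed quadrant. Hence, for small $r_0$,
\[
|m+G|\ge A:=\max(|m|,|G|)\ge C^{-1}|z|^{-1/2},\qquad |m+G-kz^{k-1}|\ge A/2.
\]
Since $n|z|^{1/2}\ge1$, equation \eqref{eq:diff} yields
\[
\frac A2|z\Delta|\le\frac Cn+\frac{|\alpha|A}n+\frac1{n^2|z|}\le\frac{CA}n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:lue}}\label{sec:app}

\subsection{Sub-critical and critical cases}

We apply Theorem \ref{thm:general} with $\kappa_n=cn^2$ and $\beta=\max(0,-\alpha)$. We have
\[
\widetilde K_n(u,v)=v^\alpha e^{-n(v/\kappa_n)^k}L_n(u,v),
\]
so condition 1 follows from \eqref{eq:bessel}, and the limit is continuous for $v>0$.

For condition 2, let $z_0=-n^{-2}$ and $j<n$. The zeros of successive orthogonal polynomials interlace, and $G(z_0)=O(n)$. Hence, by Lemma \ref{lem:local},
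\[
\sum_{t:\,p_j(t)=0}\frac1{t-z_0}\le\sum_{i=1}^n\frac1{z_i-z_0}=\Big|\frac{p_n'(z_0)}{p_n(z_0)}\Big|\le Cn^2.
\]
Factorizing $p_j$, we get $|p_j(z)|\le|p_j(z_0)|e^{Cn^2|z-z_0|}$ for all $z\in\C$. Summing over $j$ gives
\[
|L_n(u,v)|\le L_n(-c,-c)\,e^{C(1+|u|+|v|)}.
\]
Since $L_n(-c,-c)$ converges, condition 2 holds. This proves (i) and (ii).\qed

\subsection{Super-critical case}

Write $u=u_\e$ and $a=a_\e$, recall that $\tau=\e^2/n$, and define $\delta,\theta>0$ by
\[
n\delta^3\int\frac{d\mu(t)}{(t-u)^3}=1,\qquad\theta=\frac\delta{|u|}.
\]
Then $1/(c_\e n^{2/3})=\tau/\delta$ and $\varphi_n(x)=(u-a)x/\delta$. For $\ell=2,3$ we have $\int(t-u)^{-\ell}d\mu\asymp|u|^{1/2-\ell}$ as $u\uparrow0$. So \eqref{eq:edge} gives $|u|\asymp\e^{4/3}\to0$, and
\begin{equation}\label{eq:theta}
\theta^{-3}\asymp n|u|^{1/2}\asymp(\e n^{3/2})^{2/3}\to\infty.
\end{equation}

\paragraph{An exact formula.}
Let $\Gamma_-$ consist of the two rays from $0$ with arguments $\pm2\pi/3$, and $\Gamma_+$ of those with arguments $\pm\pi/5$. Orient both upwards. Since $2\pi/3\in(\pi/4,3\pi/4)$, we may move the $s$-contour in \eqref{eq:KS} to $u+\Gamma_-$. Since $\pi/5<\pi/4$, Cauchy's formula gives, for $t\ge0$ and $s\in u+\Gamma_-$ with $s\neq u$,
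\[
e^{-\frac{(t-y)^2}{2\tau}}=-\frac1{2\pi i}\int_{u+\Gamma_+}\frac{e^{-\frac{(\zeta-y)^2}{2\tau}}}{\zeta-t}\,d\zeta,\qquad0=\int_{u+\Gamma_+}\frac{e^{-\frac{(\zeta-y)^2}{2\tau}}}{s-\zeta}\,d\zeta.
\]
Inserting these in \eqref{eq:KS} and applying Lemma \ref{lem:rank}(b), we obtain
\[
K_n^S(x,y)=\frac1{(2\pi i)^2\tau}\int_{u+\Gamma_-}\int_{u+\Gamma_+}\frac{p_n(s)e^{\frac{(s-x)^2}{2\tau}}}{p_n(\zeta)e^{\frac{(\zeta-y)^2}{2\tau}}}\Big(\frac1{\zeta-s}-R_n(s,\zeta)\Big)d\zeta\,ds.
\]
The singularity at the common vertex is integrable, because
\begin{equation}\label{eq:sep}
\re(\eta-\xi)\ge\tfrac12(|\xi|+|\eta|)\qquad\text{for }\xi\in\Gamma_-,\ \eta\in\Gamma_+.
\end{equation}
Substitute $s=u+\delta\xi$ and $\zeta=u+\delta\eta$, and put $\omega_j=\delta/(z_j-u)\in(0,\theta]$. The left side of \eqref{eq:airy} becomes
\begin{equation}\label{eq:exact}
\frac{e^{\frac{\tau(x^2-y^2)}{2\delta^2}}}{(2\pi i)^2}\int_{\Gamma_-}\int_{\Gamma_+}\frac{\Phi_n(\xi)e^{x\xi}}{\Phi_n(\eta)e^{y\eta}}\Big(\frac1{\eta-\xi}-\delta R_n(s,\zeta)\Big)d\eta\,d\xi,
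\end{equation}
where
\[
\Phi_n(\xi)=\exp\Big(\frac{\delta(u-a)}\tau\xi+\frac{\delta^2}{2\tau}\xi^2\Big)\prod_{j=1}^n(1-\omega_j\xi).
\]
On the contours, $d(s)\ge|u|$ and $d(\zeta)\ge|u|\sin\frac\pi5$. Thus Lemma \ref{lem:rank}(b) gives
\begin{equation}\label{eq:R}
|\delta R_n(s,\zeta)|\le C\theta\,(1+|\xi|+|\eta|).
\end{equation}

\paragraph{The limit of $\Phi_n$.}
By \eqref{eq:theta}, Lemma \ref{lem:local} applies on the disc $|z-u|\le|u|/2$ for large $n$. Cauchy's estimates then give
\[
\sum_j(z_j-u)^{-\ell}=n\int(t-u)^{-\ell}d\mu(t)+O(|u|^{-\ell}),\qquad\ell=1,2,3.
\]
By \eqref{eq:edge} and the choice of $\delta$, this means that
\[
\sum_j\omega_j=\frac{\delta(u-a)}\tau+O(\theta),\qquad\sum_j\omega_j^2=\frac{\delta^2}\tau+O(\theta^2),\qquad\sum_j\omega_j^3=1+O(\theta^3).
\]
Since $\sum\omega_j^2\ge\theta^{-1}\sum\omega_j^3\to\infty$, we have $\tau/\delta^2\to0$, so the exponential prefactor in \eqref{eq:exact} tends to $1$. With $\psi(\xi)=\log(1-\xi)+\xi+\xi^2/2$, we also have
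\begin{equation}\label{eq:Phi}
\Phi_n(\xi)=\exp\Big(\sum_j\psi(\omega_j\xi)+O(\theta)\xi+O(\theta^2)\xi^2\Big),
\end{equation}
where the $O$-terms do not depend on $\xi$. Now $\psi(\xi)=-\xi^3/3+O(\xi^4)$ near $0$, and $\sum\omega_j^4=O(\theta)$. Hence $\Phi_n(\xi)\to e^{-\xi^3/3}$ pointwise.

\paragraph{Domination.}
Each term in \eqref{eq:Phi} has the right sign along the whole of each ray. Indeed, $\psi'(\xi)=-\xi^2/(1-\xi)$ gives
\[
\frac d{dr}\re\psi(re^{i\phi})=r^2\,\frac{r\cos2\phi-\cos3\phi}{|1-re^{i\phi}|^2}.
\]
The numerator of the fraction equals $(1+r)\cos\frac{2\pi}5$ for $\phi=\pm\pi/5$, and $-(1+r/2)$ for $\phi=\pm2\pi/3$. The denominator is at most $(1+r)^2$, and $\cos\frac{2\pi}5>\frac3{10}$. Integrating in $r$, we get
\[
\pm\re\psi(\xi)\ge\frac{|\xi|^3}{10(1+|\xi|)}\qquad\text{on }\Gamma_\pm.
\]
For large $n$ all $\omega_j$ are at most $1$, so on $\Gamma_\pm$,
\[
\pm\re\sum_j\psi(\omega_j\xi)\ge\frac{|\xi|^3}{10(1+|\xi|)}\sum_j\omega_j^3\ge\frac{|\xi|^2-|\xi|}{10}\sum_j\omega_j^3.
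\]
By \eqref{eq:Phi}, it follows that
\[
|\Phi_n(\xi)|\le Ce^{-|\xi|^2/20}\ \text{ on }\Gamma_-,\qquad|\Phi_n(\eta)|^{-1}\le Ce^{-|\eta|^2/20}\ \text{ on }\Gamma_+.
\]
Together with \eqref{eq:sep} and \eqref{eq:R}, these bounds allow dominated convergence in \eqref{eq:exact}, uniformly for bounded $x$ and $y$. The limit is
\[
\frac1{(2\pi i)^2}\int_{\Gamma_-}\int_{\Gamma_+}\frac{e^{-\xi^3/3+x\xi+\eta^3/3-y\eta}}{\eta-\xi}\,d\eta\,d\xi.
\]
Finally, by \eqref{eq:sep} we may insert $\frac1{\eta-\xi}=\int_0^\infty e^{-r(\eta-\xi)}dr$ and change the order of integration. The classical formulas
\[
\Ai(x)=\frac1{2\pi i}\int_{\Gamma_-}e^{-\xi^3/3+x\xi}d\xi=\frac1{2\pi i}\int_{\Gamma_+}e^{\eta^3/3-x\eta}d\eta
\]
then identify the limit as $\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr$. This proves (iii).\qed

\end{document}
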